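\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{re}[equation]{Remark}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{cons}[equation]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cPic}{\mathcal{P}\mathrm{ic}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\nH}{\mathrm{H}}
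\newcommand{\HR}{\mathrm{H}\underline{R}}
\newcommand{\CF}{\mathrm{CF}_{\mathrm{b}}}
\newcommand{\wgh}{G/\!\!/H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Picard groups for compact Lie groups]{Modular fixed points and Picard groups\\ for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Picard group of modules over the Eilenberg-MacLane $G$-spectrum of a constant Mackey functor $\underline{R}$, for every compact Lie group $G$ and every commutative ring $R$. An invertible module is determined by its underlying homology and the degrees of its modular fixed points. These degrees form a locally constant Borel-Smith function on the $p$-toral subgroups, and the only further constraint is an orientation condition. For connected $G$ and $R=\Z$ we deduce that the Picard group is the quotient of $RO(G)$ by the images of the operations $(\psi^m-1)(\psi^n-1)$, with $m$ and $n$ coprime. This extends results of Miller, Fuhrmann and G\'omez-Miller to groups of positive dimension.
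\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A virtual real representation $V$ of a compact Lie group $G$ has an invertible representation sphere $S^V\in\Sp^G$, and geometric fixed points recover its dimension function $\dim V\colon H\mapsto\dim V^H$. Let $R$ be a commutative ring with constant Mackey functor $\underline{R}$. Then $\HR\otimes S^V$ is an invertible object of
\[\cC(G;R):=\Mod_{\HR}(\Sp^G).\]
How much of $V$ does this object remember, and which other invertible objects are there?

For finite groups these are questions about permutation modules. Fuhrmann \cite{Fuh25} identifies $\cC(G;R)$ with the derived $\infty$-category of permutation modules and expresses the modular fixed points of Balmer-Gallauer \cite{BG25} through geometric fixed points. He uses them to show that, for a $p$-group $G$ and a field $k$ of characteristic $p$, the group $\Pic\cC(G;k)$ consists of the Borel-Smith class functions, and he passes from there to pro-$p$-groups. The algebraic form of this result, for all finite groups, is Miller's classification of endotrivial complexes \cite{Mil25}. G\'omez and Miller have extended that classification to Noetherian coefficient rings (see the account in \cite[Section 3]{GM26}), and G\'omez-Pol \cite{GP26} compute examples for infinite discrete groups by descent.

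All these groups have dimension zero. In positive dimension the orbits are not self-dual and the mapping spaces between their linearisations are not discrete, so the translation to permutation modules is lost. We compute the Picard group without it, for all $G$ and all $R$.

\medskip
\noindent Call a group \emph{$p$-toral} if it is an extension of a finite $p$-group by a torus, and \emph{$0$-toral} if it is a torus. Modular fixed points with coefficients in a residue field $\kappa(\fp)$ of $R$ exist precisely at the points of
\[\Sub(G;R):=\{(H,\fp)\mid H\leq G\text{ is $p$-toral for }p=\operatorname{char}\kappa(\fp)\}.\]
We topologise this set using the Hausdorff metric on subgroups and the Zariski topology on $\Spec R$. Let $\CF(G;R)$ be the group of locally constant, conjugation invariant functions $h\colon\Sub(G;R)\to\Z$ for which each $h(-,\fp)$ satisfies the Borel-Smith conditions (Definition \ref{def:bs}). A character $w\colon\pi_0G\to R^\times$ is \emph{compatible} with $h$ if
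\begin{equation}\label{eq:compatible}
w(g)=(-1)^{h(1,\fp)-h(\langle g\rangle,\fp)}\quad\text{in }R_\fp
\end{equation}
whenever $\kappa(\fp)$ has characteristic $p>0$ and $g\in G$ has $p$-power order. Our main result, Theorem \ref{thm:main}, is an isomorphism
\[\Pic\cC(G;R)\cong\Pic(R)\times\{(w,h)\in\Hom(\pi_0G,R^\times)\times\CF(G;R)\text{ compatible}\}.\]
It has the following consequences.
\begin{enumerate}
\item If $k$ is a field, then $\Pic\cC(G;k)\cong\Hom(\pi_0G,k^\times)\times\CF(G;k)$. Over the integers, $\Pic\cC(G;\Z)\cong\CF(G;\Z)$. See Corollary \ref{cor:fieldsintegers}.
\item If $G$ is connected, then every invertible module over $\nH\underline{\Z}$ or $\nH\underline{k}$ comes from a virtual representation. In terms of Adams operations,
\begin{align*}
\Pic\cC(G;\Z)&\cong RO(G)/\langle(\psi^m-1)(\psi^n-1)x\mid \gcd(m,n)=1\rangle,\\
\Pic\cC(G;k)&\cong RO(G)/\langle(\psi^m-1)x\mid m\neq0\text{ in }k\rangle.
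\end{align*}
Theorem \ref{thm:connected} proves this and gives explicit bases. For related computations with cyclic groups see \cite{Ang21,BD24}.
\item The classification holds for proper equivariant spectra over any Lie group, compact or not (Corollary \ref{cor:lie}).
\end{enumerate}

\medskip
\noindent The proof has two main ingredients. The first is that a locally constant Borel-Smith function on a $p$-toral group is the dimension function of a virtual representation (Theorem \ref{thm:linear}). For finite $p$-groups this is due to Dotzel-Hamrick and tom Dieck \cite{DH81,tD87}, and we deduce it from their result. Linearity questions of this kind have also been studied by Bauer \cite{Bau88,Bau89}, including for compact Lie groups.

The second is a formula for the invertible module with prescribed invariants. Over a local ring, it is the truncation of a Borel spectrum in which the connectivity of the geometric fixed points is dictated by $h$ (Proposition \ref{prop:local}). Truncations of this type are familiar from the slice filtration \cite{HY18,Wil17}.

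Our definition of modular fixed points follows \cite{Fuh25}, the degree invariant $h$ is Miller's, and its continuity is analogous to that of the dimension functions in \cite{FLM01}. From the finite classification we use only the necessity of the Borel-Smith conditions for $p$-groups over fields.

\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{sec:modules} records a universal property of $\HR$. In Section \ref{sec:fixed} we construct modular fixed points and show that the degrees they define vary continuously. Section \ref{sec:bs} concerns Borel-Smith functions. The classification is proved in Section \ref{sec:picard} and made explicit for connected groups in Section \ref{sec:connected}.

\medskip
\noindent\textbf{Notations and conventions.} Unless stated otherwise $G$ is a compact Lie group, with identity component $G_0$. Subgroups are closed, $\wgh=N_G(H)/H$, and a \emph{$p$-element} is an element of finite $p$-power order. Rings are commutative, $\chi$ is the Euler characteristic, and we omit $\Sigma^\infty$. We write $\cPic$ for the space of invertible objects and $\Pic$ for its group of components. Tensor products of $\HR$-modules are taken over $\HR$.

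\section{Modules in Equivariant Spectra}\label{sec:modules}

We begin with standard facts about $G$-spectra, for which we refer to \cite{LMS86}, \cite[Chapter 3]{Sch18} and \cite[Section 6]{MNN17}.

\begin{rec}\label{rec:t}
The orbits $G/H_+$ are dualisable compact generators of $\Sp^G$. Under colimits they generate the connective part of the standard t-structure. Tensor products, restriction, induction and the geometric fixed points $\Phi^H\colon\Sp^G\to\Sp^{\wgh}$ preserve connectivity. We write $\bar\Phi^HX$ for the underlying spectrum of $\Phi^HX$.

If $X$ is connective and $\cF$ is a family of subgroups, the cell structure of $E\cF$ and the Wirthm\"uller isomorphism give
\begin{equation}\label{eq:pizero}
\pi_0^G(\tilde E\cF\otimes X)\cong\pi_0^GX\Big/\sum_{L\in\cF}\tr_L^G(\pi_0^LX).
\end{equation}

A $G$-spectrum $X$ is connective if and only if all $\bar\Phi^HX$ are. This follows by induction on the subgroup, using the cofibre sequence
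\[(E\mathcal{P}_+\otimes X)^H\to X^H\to\bar\Phi^HX\]
for the family $\mathcal P$ of proper subgroups of $H$.
\end{rec}

\begin{cons}\label{cons:hr}
The symmetric monoidal functor $u\colon\Sp^G\to\Fun(BG,\Sp)$ has a fully faithful right adjoint $b$, and $buX\simeq F(EG_+,X)$. Both functors commute with restriction to subgroups. For the trivial action on $\nH R$ we have $\pi_n^H(b\nH R)=H^{-n}(BH;R)$. Therefore
\[\HR:=\tau_{\geq0}\,b\nH R\]
is the Eilenberg-MacLane spectrum of the constant Mackey functor. It is a commutative algebra, natural in $R$ and compatible with restriction. Restricting to the trivial group shows that $\tr_K^H$ is multiplication by $\chi(H/K)$.

The category $\cC(G;R)$ is $R$-linear, and the endomorphism spectrum of its unit is $\nH R$. It carries the t-structure detected in $\Sp^G$. We also write $(u,b)$ for the induced adjunction between $\cC(G;R)$ and $\Fun(BG,\cD(R))$.
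\end{cons}

\begin{lem}\label{lem:universal}
\begin{enumerate}
\item If $A$ is a connective commutative algebra in $\Sp^G$, the space of algebra maps $A\to\HR$ is equivalent to the set of $\pi_0G$-invariant ring maps $\pi_0(uA)\to R$.
\item If $Z\in\cC(G;R)$ is connective, then $u\colon\Map(Z,\HR)\to\Map(uZ,R)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases the source is connective, so we may replace the target by $b\nH R$ and use the adjunction. This proves (2). In (1) we obtain the homotopy $G$-fixed points of the space of algebra maps $uA\to\nH R$, which is the discrete set of ring maps $\pi_0(uA)\to R$.
\end{proof}

\begin{rec}\label{rec:change}
We need three formal properties of $\cC(G;R)$.
\begin{enumerate}
\item Restriction to a subgroup has a left adjoint $\ind$ satisfying the projection formula. Hence restriction preserves internal homs.
\item If $R=\colim R_i$ is a filtered colimit, every invertible object of $\cC(G;R)$ is extended from an invertible object of some $\cC(G;R_i)$. Indeed, $\HR=\colim\nH\underline{R_i}$, so the functor $\colim\cC(G;R_i)^\omega\to\cC(G;R)^\omega$ is fully faithful. Its source is idempotent complete and its image contains the orbits, so it is an equivalence. Invertible objects are compact because the unit is.
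\item If $R'$ is flat over $R$, then $\nH\underline{R'}\simeq\HR\otimes_RR'$. If $R'=\prod_iR[1/f_i]$ for a finite Zariski cover, then $R'$ is descendable over $R$. By \cite[Section 3.3]{Mat16}, $\cC(G;R)$ is then the totalisation of $\cC(G;R'^{\otimes\bullet+1})$. The same holds for $\Fun(BG,\cD(-))$.
\end{enumerate}
\end{rec}

\section{Geometric and Modular Fixed Points}\label{sec:fixed}

Let $e(H)\geq0$ be the generator of the ideal of $\Z$ spanned by the numbers $\chi(H/K)$ for proper subgroups $K<H$. Counting cells shows that
\begin{equation}\label{eq:euler}
\chi(M)\equiv\chi(M^H)\pmod{e(H)}
\end{equation}
for every closed smooth $H$-manifold $M$.

Let $T$ be a maximal torus of $G$ and let $p$ be a prime. By a \emph{Sylow $p$-subgroup} of $G$ we mean the preimage $S\leq N_G(T)$ of a Sylow $p$-subgroup of the finite group $N_G(T)/T$. For $p=0$ we take $S=T$. The first two parts of the next lemma are classical.

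\begin{lem}\label{lem:sylow}
\begin{enumerate}
\item We have $e(H)=0$ if $H$ is a torus, $e(H)=p$ if $H$ is $p$-toral and not a torus, and $e(H)=1$ otherwise.
\item If $S$ is a Sylow $p$-subgroup, then $\chi(G/S)\not\equiv0\pmod p$, and every $p$-toral subgroup of $G$ is subconjugate to $S$.
\item The ring spectrum $\bar\Phi^H\HR$ is connective with $\pi_0=R/e(H)$. In particular it vanishes if $e(H)\in R^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
A nontrivial torus has Euler characteristic zero, so $e=0$ for tori. If $H$ is $p$-toral and $K<H$, then $\chi(H/K)=\chi((H/K)^{H_0})$. This is zero unless $H_0\leq K$, in which case it is a positive power of $p$. The value $p$ occurs if $H\neq H_0$.

Next, $\chi(G/S)=\chi((G/S)^T)=[N_G(T):S]$ is nonzero modulo $p$. By \eqref{eq:euler} every $p$-toral subgroup has a fixed point on $G/S$, which proves (2). If $H$ is not $p$-toral for any $p$, all its Sylow subgroups are proper, so no prime divides $e(H)$. This finishes (1). Part (3) follows from \eqref{eq:pizero}.
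\end{proof}

Thus $\Sub(G;R)$ is the set of pairs $(H,\fp)$ with $e(H)\in\fp$.

\begin{defi}\label{def:modular}
Let $R'$ be an $R$-algebra in which $e(H)=0$. The group $\wgh$ acts trivially on $\pi_0\bar\Phi^H\HR=R/e(H)$. By Lemma \ref{lem:universal}(1), the map $R/e(H)\to R'$ therefore determines an algebra map $\Phi^H\HR\to\nH\underline{R'}$ in $\Sp^{\wgh}$. The \emph{modular fixed point functor} is
\[\Psi^H\colon\cC(G;R)\to\cC(\wgh;R'),\qquad X\mapsto\nH\underline{R'}\otimes_{\Phi^H\HR}\Phi^HX.\]
For $(H,\fp)\in\Sub(G;R)$ we take $R'=\kappa(\fp)$ and forget the Weyl group, obtaining
\[\bar\Psi^H_\fp\colon\cC(G;R)\to\cD(\kappa(\fp)),\qquad X\mapsto\kappa(\fp)\otimes_{\bar\Phi^H\HR}\bar\Phi^HX.\]
\end{defi}

These functors are symmetric monoidal left adjoints, and $\Psi^H(\HR\otimes Y)\simeq\nH\underline{R'}\otimes Y^H$ for pointed $G$-spaces $Y$. The condition on $e(H)$ is necessary for the algebra map to exist, by Lemma \ref{lem:sylow}(3). For a $p$-subgroup of a finite group and $R'=R$ we recover the functor of \cite[Section 6]{Fuh25}.

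\begin{prop}\label{prop:connective}
A compact object $X\in\cC(G;R)$ is connective if and only if all $\bar\Psi^H_\fp X$ are connective.
\end{prop}
\begin{proof}
The module $\bar\Phi^HX$ is perfect over the connective ring $\bar\Phi^H\HR$. If it is nonzero, it has a lowest nonzero homotopy group $\pi_j$, which is finitely generated over $R/e(H)$. Then $\pi_j\bar\Psi^H_\fp X\cong\kappa(\fp)\otimes_R\pi_j$, and this is nonzero for some $\fp$ by Nakayama's lemma. So $\bar\Phi^HX$ is connective exactly when all $\bar\Psi_\fp^HX$ are. Now apply Recollection \ref{rec:t}.
\end{proof}

\begin{defi}
The \emph{marks} of an invertible $X\in\cC(G;R)$ are the function $h_X\colon\Sub(G;R)\to\Z$ defined by $\bar\Psi^H_\fp X\simeq\Sigma^{h_X(H,\fp)}\kappa(\fp)$.
\end{defi}

Marks are additive in $X$, invariant under conjugation, and compatible with restriction and with extension of scalars. The marks of $\HR\otimes S^V$ are $(H,\fp)\mapsto\dim V^H$.

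\begin{rec}\label{rec:sub}
The space $\Sub(G)$ of subgroups is compact in the Hausdorff metric of a bi-invariant metric on $G$. If $H_i\to K$, then by the Montgomery-Zippin theorem there are $g_i\to1$ with $g_iH_ig_i^{-1}\leq K$ for large $i$. See \cite[Section IV.3]{tD87} and \cite[II.5.6]{Bre72}.
\end{rec}

\begin{lem}\label{lem:sub}
\begin{enumerate}
\item Let $L_1,\dots,L_r$ be proper subgroups of $K\leq G$. Every subgroup sufficiently close to $K$ is conjugate to a subgroup of $K$ that is not $K$-subconjugate to any $L_j$.
\item Subgroups $A_i$ of a torus $T$ converge to $T$ if each nontrivial character of $T$ is trivial on only finitely many $A_i$.
\item The subset $\Sub(G;R)\subseteq\Sub(G)\times\Spec R$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise Recollection \ref{rec:sub} gives an index $j$ and a sequence $H_i\to K$ with $H_i\leq k_iL_jk_i^{-1}$ and $k_i\in K$. Along a subsequence $k_i\to k\in K$. Then $K\leq kL_jk^{-1}$, which is absurd.

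(2) If a subsequence converged to $A<T$, almost all of its terms would lie in $A$, hence in the kernel of a nontrivial character.

(3) Suppose $e(K)\notin\fp$. Write $e(K)$ as an integral combination of finitely many $\chi(K/L_j)$ with $L_j<K$. For $H$ close to $K$, part (1) and \eqref{eq:euler} show that $e(H)$ divides each $\chi(K/L_j)$, and hence divides $e(K)$. So $e(H)\notin\fq$ whenever $e(K)\notin\fq$.
\end{proof}

We will use that every invertible object of $\cD(R)$ has the form $\Sigma^dL$, with $L\in\Pic(R)$ and $d\colon\Spec R\to\Z$ locally constant \cite{Fau03}.

\begin{prop}\label{prop:continuous}
The marks of an invertible object are locally constant.
\end{prop}
\begin{proof}
Let $X$ be invertible, fix $(K,\fp)\in\Sub(G;R)$, and restrict to $K$. Since $X$ and $X^{-1}$ are compact, they lie in the thick subcategory generated by the unit and finitely many $\HR\otimes K/L_{j+}$ with $L_j<K$. Let $\cF$ be the family of subgroups of $K$ generated by the $L_j$, and put
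\[E=\tilde E\cF\otimes\HR,\qquad A=E^K.\]
These are connective commutative algebras. By \eqref{eq:pizero}, $\pi_0A=R/I$ for some ideal $I$.

The symmetric monoidal functor $E\otimes_A-\colon\Mod_A(\Sp)\to\Mod_E(\Sp^K)$ is fully faithful, since the unit of the target is compact with endomorphism ring $A$. As $E\otimes K/L_{j+}=0$, its image contains $E\otimes X$ and $E\otimes X^{-1}$. Thus $E\otimes X\simeq E\otimes_AP$ for an invertible $A$-module $P$. Let $d\colon\Spec(R/I)\to\Z$ be the locally constant degree function of $\pi_0A\otimes_AP$.

Let $(H,\fq)\in\Sub(K;R)$ with $H\notin\cF$. Then $\bar\Phi^HE\simeq\bar\Phi^H\HR$, so
\[\bar\Psi^H_\fq X\simeq\kappa(\fq)\otimes_AP.\]
Here the map $A\to\kappa(\fq)$ factors through an $R$-algebra map $R/I\to\kappa(\fq)$. Hence $I\subseteq\fq$ and $h_X(H,\fq)=d(\fq)$. By Lemma \ref{lem:sub}(1), this formula holds for all $(H,\fq)\in\Sub(G;R)$ with $H$ close to $K$.
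\end{proof}

\section{Borel-Smith Class Functions}\label{sec:bs}

\begin{defi}\label{def:bs}
Let $p$ be a prime or zero, and let $h$ be a locally constant, conjugation invariant, integer valued function on the $p$-toral subgroups of $G$. If $p>0$, the \emph{Borel-Smith conditions} are the following requirements on finite $p$-subgroups $N\trianglelefteq H$.
\begin{enumerate}
\item If $H/N\cong C_p\times C_p$, then $h(N)-h(H)=\sum_{N<K<H}(h(K)-h(H))$.
\item If $H/N\cong C_p$ with $p$ odd, or $H/N\cong C_4$, then $h(N)\equiv h(K)\pmod2$, where $K/N$ is the subgroup of prime order.
\item If $H/N\cong Q_8$, then $h(N)\equiv h(K)\pmod 4$, where $K/N$ is the centre.
\end{enumerate}
If $p=0$, they are the following requirements on tori $N<H$.
\begin{enumerate}
\item[(1$'$)] If $H/N$ has rank two, the formula in (1) holds with $K$ ranging over tori. Almost all its terms vanish by Lemma \ref{lem:sub}(2).
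\item[(2$'$)] If $H/N$ has rank one, then $h(N)\equiv h(H)\pmod2$.
\end{enumerate}
We write $\CF(G,p)$ for the group of functions satisfying these conditions. The group $\CF(G;R)$ consists of the locally constant $h\colon\Sub(G;R)\to\Z$ such that $h(-,\fp)\in\CF(G,\operatorname{char}\kappa(\fp))$ for all $\fp$.
\end{defi}

Dimension functions of virtual real representations are locally constant by Proposition \ref{prop:continuous}, and they satisfy these conditions. For finite $p$-groups, every Borel-Smith function arises in this way \cite[Theorem III.5.4]{tD87}. To extend this we use the usual approximation by finite subgroups.

\begin{lem}\label{lem:approx}
Let $p$ be a prime and let $S$ be $p$-toral with identity component $T$. Write $T_n$ for the $p^n$-torsion of $T$. There are finite $p$-subgroups $S_{n_0}\leq S_{n_0+1}\leq\cdots$ with $S_n\cap T=T_n$ and $S_nT=S$. They converge to $S$, and every finite $p$-subgroup of $S$ is conjugate into one of them.
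\end{lem}
\begin{proof}
Let $\pi=S/T$ have order $p^{n_0}$. The extension class in $H^2(\pi;T)$ is killed by $p^{n_0}$, so it comes from $H^2(\pi;T_{n_0})$. This gives $S_{n_0}$, and we put $S_n=S_{n_0}T_n$. Convergence is clear.

We have $S/T_n=(T/T_n)\rtimes\pi$ with complement $S_n/T_n$. A subgroup $Q\leq S$ of order $p^r$ therefore defines a class in $H^1(Q;T/T_{n_0})$. The map $T/T_{n_0}\to T/T_{n_0+r}$ is isomorphic to multiplication by $p^r$, so it kills this class. Hence $Q$ is conjugate into $S_{n_0+r}$.
\end{proof}

\begin{thm}\label{thm:linear}
Let $p$ be a prime or zero and let $S$ be $p$-toral. Then the map $\dim\colon RO(S)\to\CF(S,p)$ is surjective.
\end{thm}
\begin{proof}
Let $h\in\CF(S,p)$, let $T=S_0$, and let $\Lambda$ be the character lattice of $T$, written additively. We denote by $\mathbb{C}_\lambda$ the two-dimensional real representation given by $\lambda\in\Lambda$.

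Suppose first that $p=0$. Subtract from $h$ the dimension function of
\[h(T)+\sum_{\pm\lambda\text{ primitive}}\tfrac12\big(h(\ker\lambda)-h(T)\big)\,\mathbb{C}_\lambda.\]
The sum is finite by Lemma \ref{lem:sub}(2) and has integer coefficients by (2$'$). The difference vanishes on subtori of codimension at most one. By (1$'$) and induction on the codimension it vanishes everywhere.

Now let $p>0$ and use the notation of Lemma \ref{lem:approx}. The character group of $T_n$ is $\Lambda/p^n$. The \emph{weights} of a virtual real representation of $S_n$ or $S$ are the characters of $T_n$ or $T$ that occur in the complexifications of its irreducible constituents.

\smallskip
\emph{Step 1. There is a finite set $E\subseteq\Lambda\setminus\{0\}$ such that $h(H)=h(HT)$ for every finite $p$-subgroup $H$ for which no element of $E$ is trivial on $H\cap T$.}

If not, exhaust $\Lambda\setminus\{0\}$ by finite sets and choose a counterexample $H_i$ for each. Passing to a subsequence, $H_iT=K$ is independent of $i$. By Lemma \ref{lem:sub}(2) we have $H_i\cap T\to T$, and so $H_i\to K$. This contradicts local constancy at $K$.

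Enlarge $E$ so that it is stable under $S$ and $-1$, and so that $p\lambda\in E$ implies $\lambda\in E$. Put $E_0=E\cup\{0\}$, and choose $c$ with $E\cap p^c\Lambda=\emptyset$.

\smallskip
\emph{Step 2. For $n\geq n_0$, the function $h|_{S_n}$ is the dimension function of a virtual representation whose weights are unit multiples of elements of $E_0$ modulo $p^n$.}

Put $m=n+c$. By the finite case, $h|_{S_m}=\dim U$ for some $U\in RO(S_m)$. For $A\leq T_m$ with cyclic quotient, let $U_A$ be the part of $U$ on which $T_m$ acts through characters with kernel exactly $A$. It is a virtual real representation of the normaliser $N_A$ of $A$ in $S_m$, and
\[U=\sum_{(A)}\ind_{N_A}^{S_m}U_A,\]
where the sum is over conjugacy classes.

Suppose that $A\neq T_m$ and that no element of $E$ is trivial on $A$. Let $A'/A$ be the subgroup of order $p$ in $T_m/A$. Then $U_A=U^A-U^{A'}$, so for $H\leq N_A$ Step 1 gives
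\[\dim U_A^H=h(HA)-h(HA')=h(HT)-h(HT)=0.\]
By the Mackey formula, $\ind_{N_A}^{S_m}U_A$ has zero dimension function as well. We discard all these summands.

Let $\mu\in\Lambda$ represent a nonzero weight of what remains. Some $\lambda\in E$ is trivial on the kernel of $\mu|_{T_m}$. So $\lambda\equiv vp^j\mu\pmod{p^m}$ with $p\nmid v$ and $0\leq j\leq m$. Then $\lambda\in p^j\Lambda$, whence $j<c$ and $\lambda/p^j\in E$. It follows that $v\mu\equiv\lambda/p^j\pmod{p^n}$. Restricting to $S_n$ proves the claim.

\smallskip
\emph{Step 3. For large $n$, the function $h|_{S_n}$ comes from a virtual representation of $S$ with weights in $E_0$.}

Take $n$ so large that $E_0$ injects into $\Lambda/p^n$, and let $U$ be an irreducible constituent of the virtual representation from Step 2. Its weights form one orbit under $S_n\times\{\pm1\}$. Galois conjugation preserves real representations and their dimension functions, and it multiplies weights by an arbitrary unit. So we may assume that all weights of $U$ lie in the image of $E_0$.

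Write $U\otimes\mathbb{C}=\bigoplus_{\lambda\in E_0}U_\lambda$, and let $T$ act on $U_\lambda$ through $\lambda$. This extends the action of $T_n$. Because $E_0$ is stable under $S_n$ and $-1$ and injects into $\Lambda/p^n$, the action is compatible with conjugation by $S_n$ and commutes with complex conjugation. Hence $U$ extends to a real representation of $S=TS_n$.

\smallskip
\emph{Step 4. Conclusion.} By Frobenius reciprocity, only finitely many irreducible real representations of $S$ have weights in $E_0$. Let $M\subseteq RO(S)$ be their span. For large $n$ the sets
\[M_n=\{V\in M\mid\dim V=h\text{ on all subgroups of }S_n\}\]
are nonempty and decreasing. They are cosets of a decreasing chain of saturated subgroups of the lattice $M$. Such a chain stabilises, so some $V$ lies in every $M_n$.

By Lemma \ref{lem:approx}, $\dim V=h$ on all finite $p$-subgroups. The same lemma shows that these are dense among the $p$-toral subgroups, so $\dim V=h$.
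\end{proof}

\begin{re}
Local constancy is a real restriction. Let $T$ have rank two, and let $\alpha\in\Lambda\otimes\Z_p$ have irrational slope. Then $\alpha$ is a character of $\bigcup_nT_n$, and it defines a Borel-Smith function on the finite $p$-subgroups of $T$. This function is $0$ on $T_n$ for large $n$ and $2$ on $T_n\cap\ker\alpha$, although both sequences converge to $T$.
\end{re}

\begin{re}\label{re:star}
Consider the following condition, which holds for local rings and for subrings of $\mathbb{Q}$:
\[(\ast)\qquad\Spec R\text{ is connected and nonempty, and each }\Spec R/p\text{ is connected or empty.}\]
Under $(\ast)$, a locally constant $h$ on $\Sub(G;R)$ depends only on the subgroup. By Lemma \ref{lem:sub}(3) it has finitely many level sets, each closed in $\Sub(G)\times\Spec R$. Their projections to $\Sub(G)$ are closed, because $\Spec R$ is quasi-compact.

So $\CF(G;R)$ is then the group of locally constant class functions on $\{H\mid e(H)\notin R^\times\}$ that satisfy the Borel-Smith conditions at every residue characteristic of $R$. By Theorem \ref{thm:linear}, the conditions at any prime imply those at $0$. In particular $\CF(G;R)=\CF(G,p)$ if $R$ is local with residue field of characteristic $p$.
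\end{re}

\section{Picard Groups}\label{sec:picard}

Each component of $\cPic\,\cD(R)$ is a $K(R^\times,1)$. So an invertible object of $\Fun(BG,\cD(R))$ is classified by a degree function, a class in $\Pic(R)$, and a character in $H^1(BG;R^\times)=\Hom(\pi_0G,R^\times)$. For invertible $X\in\cC(G;R)$, the degree function of $uX$ is $h_X(1,-)$. We denote its other two invariants by $L_X$ and $w_X$.

For $X=\HR\otimes S^V$ the class $L_X$ is trivial and $w_X=\det V$. Inspecting eigenvalues shows that
\begin{equation}\label{eq:det}
\det V(g)=(-1)^{\dim V^1-\dim V^{\langle g\rangle}}
\end{equation}
for $g$ of finite order.

\begin{prop}\label{prop:rigid}
If $X,Y\in\cC(G;R)$ are invertible and $h_X=h_Y$, then the map $u\colon\Map(X,Y)\to\Map(uX,uY)$ is an equivalence.
\end{prop}
\begin{proof}
By Proposition \ref{prop:connective} the object $X\otimes Y^{-1}$ is connective. Apply Lemma \ref{lem:universal}(2) to it.
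\end{proof}

\begin{prop}\label{prop:necessary}
If $X\in\cC(G;R)$ is invertible, then $h_X\in\CF(G;R)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:continuous} only the Borel-Smith conditions remain, and for these we may assume that $R$ is a field. In characteristic $p>0$ each condition concerns a single finite $p$-subgroup. The marks of an invertible module for a finite $p$-group over a field of characteristic $p$ satisfy the Borel-Smith conditions by \cite[Theorem 4.6]{Mil25}, in the form given in \cite[Section 7]{Fuh25}.

In characteristic zero, Recollection \ref{rec:change}(2) shows that $X$ is extended from an invertible $X_0$ over a finitely generated subring $R_0$. Choose a maximal ideal $\fm\subset R_0$; its residue field is finite. Since $\Spec R_0$ is connected, $h_X(H)=h_{X_0}(H,\fm)$ for all tori $H$. By the previous case and Theorem \ref{thm:linear}, the restriction of this function to a maximal torus is a dimension function. So (1$'$) and (2$'$) hold.
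\end{proof}

We can now treat the direct analogue of the $p$-group case.

\begin{thm}\label{thm:ptoral}
Let $R$ be local with residue field of characteristic $p\geq0$, and let $S$ be $p$-toral. Then marks give an isomorphism $\Pic\cC(S;R)\cong\CF(S,p)$, and every invertible module is of the form $\HR\otimes S^V$ with $V\in RO(S)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:linear}, Remark \ref{re:star} and Proposition \ref{prop:necessary}, it suffices to show that $h_X=0$ implies $X\simeq\HR$. Let $\fm$ be the maximal ideal. Both $X$ and $X^{-1}$ are connective by Proposition \ref{prop:connective}. By \eqref{eq:pizero}, the natural map
\[\pi_0^SX\to\pi_0\bar\Psi^S_\fm X\cong\kappa(\fm)\]
is therefore onto, and likewise for $X^{-1}$. Choose $x\colon\HR\to X$ and $y\colon\HR\to X^{-1}$ with nonzero images. Then $x\otimes y\in\pi_0\mathrm{End}(\HR)=R$ is nonzero modulo $\fm$, hence a unit. So $x$ is split injective. The ring $\pi_0\mathrm{End}(X)\cong R$ has no nontrivial idempotents, so $x$ is an equivalence.
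\end{proof}

\begin{cor}\label{cor:compatible}
For any $G$ and $R$ and any invertible $X\in\cC(G;R)$, the pair $(w_X,h_X)$ satisfies \eqref{eq:compatible}.
\end{cor}
\begin{proof}
Restrict to $\langle g\rangle$ and extend scalars to $R_\fp$. Then apply Theorem \ref{thm:ptoral} and \eqref{eq:det}.
\end{proof}

We turn to existence. The next proof builds the required module from its Borel spectrum.

\begin{prop}\label{prop:local}
Let $R$ be local with residue field of characteristic $p\geq0$, and let $G$ be arbitrary. Every compatible pair $(w,h)$ equals $(w_X,h_X)$ for some invertible $X\in\cC(G;R)$.
\end{prop}
\begin{proof}
We regard $h$ as an element of $\CF(G,p)$. Let $S$ be a Sylow $p$-subgroup. By Theorem \ref{thm:linear}, $h|_S=\dim V_1-\dim V_2$ for real representations $V_1,V_2$ of $S$. Choose a representation $U$ of $G$ whose restriction contains $V_2$. The pair $(\det U,\dim U)$ is realised by $\HR\otimes S^U$. After multiplying $(w,h)$ by it, we may assume that $h|_S=\dim V$ for an actual representation $V$ of $S$.

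Put $Y=\HR\otimes S^V\in\cC(S;R)$. Let $B\in\Fun(BG,\cD(R))$ be $\Sigma^{h(1)}R$ with $G$ acting through $w$. If $p>0$, every component of $S$ contains a $p$-element by Lemma \ref{lem:approx}, and if $p=0$ then $S$ is connected. So \eqref{eq:compatible} and \eqref{eq:det} give $w|_S=\det V$. Thus $\res^G_SB\simeq uY$.

For $K\in\{G,S\}$ consider the full subcategory
\[\cA_K=\{Z\in\cC(K;R)\mid\bar\Phi^HZ\text{ is $h(H)$-connective for all $p$-toral }H\leq K\}.\]
It is the preimage of $\prod_H\Sp_{\geq h(H)}$ under a colimit preserving functor. Hence it is presentable and closed under colimits \cite[Proposition 5.5.3.12]{Lur09}, and its inclusion has a right adjoint $\tau_K$. We claim that
\[X:=\tau_G(bB)\]
is the required module.

If $H$ is not $p$-toral, then $\bar\Phi^H$ vanishes on all modules by Lemma \ref{lem:sylow}(3). So Recollection \ref{rec:t} gives $\cA_S=Y\otimes\cC(S;R)_{\geq0}$. Since $buY\simeq Y\otimes b\nH R$, it follows that
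\begin{equation}\label{eq:trunc}
\tau_S(buY)\simeq Y\otimes\tau_{\geq0}b\nH R=Y.
\end{equation}

Restriction clearly maps $\cA_G$ into $\cA_S$. We check that induction maps $\cA_S$ into $\cA_G$. The category $\cA_S$ is generated under colimits by the objects $Y\otimes S/L_+$ with $L\leq S$, and their inductions are $\HR\otimes(G_+\wedge_LS^V)$. Let $H\leq G$ be $p$-toral. The space $(G_+\wedge_LS^V)^H$ is the Thom space of a vector bundle over the closed manifold $(G/L)^H$. The fibre at $gL$ is $V^{g^{-1}Hg}$, which has dimension $h(g^{-1}Hg)=h(H)$. So this Thom space is $h(H)$-connective, as required.

The two inclusions imply by adjunction that $\res^G_S\tau_G\simeq\tau_S\res^G_S$. With \eqref{eq:trunc} we obtain
\[\res^G_SX\simeq\tau_S(b\res^G_SB)\simeq\tau_S(buY)\simeq Y.\]
Under this equivalence the map $X\to bB$ restricts to the unit $Y\to buY$. Hence $uX\to ubB\simeq B$ is an equivalence, and $w_X=w$.

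By Lemma \ref{lem:sylow}(2) and (3), restriction to $S$ is conservative on $\cC(G;R)$. It also preserves tensor products and internal homs. The evaluation $X\otimes\underline{\Hom}(X,\HR)\to\HR$ restricts to an equivalence, so $X$ is invertible. Finally $h_X=h$, because this holds on $S$ and every $p$-toral subgroup is subconjugate to $S$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group and $R$ a commutative ring. The map $X\mapsto(L_X,w_X,h_X)$ is an isomorphism from $\Pic\cC(G;R)$ onto the subgroup of
\[\Pic(R)\times\Hom(\pi_0G,R^\times)\times\CF(G;R)\]
consisting of the triples $(L,w,h)$ that satisfy \eqref{eq:compatible}.
\end{thm}
\begin{proof}
The map is a homomorphism, and it lands in this subgroup by Proposition \ref{prop:necessary} and Corollary \ref{cor:compatible}. If the invariants of $X$ are trivial, then $uX\simeq u\HR$, and Proposition \ref{prop:rigid} gives $X\simeq\HR$. It remains to prove surjectivity.

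Let $(L,w,h)$ satisfy \eqref{eq:compatible}. Let $B$ be $\Sigma^{h(1,-)}L$ with $G$ acting through $w$. For an $R$-algebra $R'$, let $\cL(R')$ be the space of pairs consisting of
\begin{itemize}
\item an invertible $X\in\cC(G;R')$ whose marks are the pullback of $h$, and
\item an equivalence $uX\simeq B\otimes_RR'$.
\end{itemize}
By Proposition \ref{prop:rigid}, each $\cL(R')$ is empty or contractible. We must show that $\cL(R)$ is nonempty.

Fix a prime $\fp$. Proposition \ref{prop:local} gives an invertible module over $R_\fp$ that realises the image of $(w,h)$. By Recollection \ref{rec:change}(2), it is extended from an invertible $X$ over some $R[1/f]$ with $f\notin\fp$. By Lemma \ref{lem:sub}(3) and Proposition \ref{prop:continuous}, the locus where $h_X\neq h$ is closed in $\Sub(G)\times\Spec R[1/f]$. As $\Sub(G)$ is compact, its image in $\Spec R[1/f]$ is closed, and this image does not contain $\fp$. Shrinking the neighbourhood of $\fp$, we may thus assume $h_X=h$. Since $\pi_0G$ is finite, we may shrink further so that $w_X=w$ and both $L_X$ and $L$ are trivial. Then $\cL(R[1/f])$ is nonempty.

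Choose finitely many such $f_i$ generating the unit ideal, and put $R'=\prod_iR[1/f_i]$. The space $\cL(R')$ is nonempty, so all the spaces $\cL(R'^{\otimes n+1})$ are contractible. The condition on marks can be checked over $R'$. Hence Recollection \ref{rec:change}(3) identifies $\cL(R)$ with the totalisation of these spaces, which is contractible.
\end{proof}

\begin{cor}\label{cor:fieldsintegers}
\begin{enumerate}
\item If $k$ is a field of characteristic $p\geq0$, then
\[\Pic\cC(G;k)\cong\Hom(\pi_0G,k^\times)\times\CF(G,p).\]
\item The group $\Pic\cC(G;\Z)$ is isomorphic, via marks, to the group of locally constant class functions on $\{H\leq G\mid H\text{ is $p$-toral for some }p\}$ that satisfy the Borel-Smith conditions at every prime.
\end{enumerate}
\end{cor}
\begin{proof}
(1) For $p=0$ the condition \eqref{eq:compatible} is empty. For $p>0$ both sides equal $1$: the group $k^\times$ has no $p$-torsion, and for odd $p$ the exponent is even by Definition \ref{def:bs}(2).

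(2) By Remark \ref{re:star} we must show that each $h\in\CF(G;\Z)$ has exactly one compatible $w\colon\pi_0G\to\{\pm1\}$. At odd primes both sides of \eqref{eq:compatible} equal $1$. For a $2$-element $g$ put $\varepsilon(g)=(-1)^{h(1)-h(\langle g\rangle)}$. Let $S$ be a Sylow $2$-subgroup and write $h|_S=\dim V$. Then $\varepsilon=\det V$ on the $2$-elements of $S$, and these meet every component of $S$.

A $2$-element of $G_0$ is conjugate into the torus $S_0$, so it has $\varepsilon=1$. Therefore $\det V$ descends to a character $\delta$ of the image $\bar S\leq\pi_0G$. The product
\[\chi(G/S)=[\pi_0G:\bar S]\cdot\chi(G_0S/S)\]
is odd. So $\bar S$ is a Sylow $2$-subgroup of $\pi_0G$, and every $2$-element $g$ of $G_0S$ is conjugate into $S$ within $G_0S$. The latter gives $\delta(\bar g)=\varepsilon(g)$ for all such $g$.

As $\varepsilon$ is a class function, $\delta$ takes equal values on elements of $\bar S$ that are conjugate in $\pi_0G$. By the stable element theorem, $\delta\in H^1(\bar S;\mathbb{F}_2)$ extends uniquely to $\pi_0G$. This extension is the unique compatible character.
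\end{proof}

Compactness of the group can be removed as well. For a Lie group $\Gamma$, the $\infty$-category of proper $\Gamma$-spectra is the symmetric monoidal limit of the $\Sp^K$ over the category of orbits $\Gamma/K$ with $K$ compact \cite{LNP}. By Lemma \ref{lem:universal}(1), the algebras $\HR$ assemble uniquely into an algebra in this limit. Its module category is $\cC(\Gamma;R):=\lim_{\Gamma/K}\cC(K;R)$.

\begin{cor}\label{cor:lie}
Theorem \ref{thm:main} holds for every Lie group $\Gamma$, with $\CF(\Gamma;R)$ the group of conjugation invariant functions on $\bigcup_K\Sub(K;R)$ whose restriction to each compact subgroup $K$ lies in $\CF(K;R)$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:rigid} and Theorem \ref{thm:main}, the map
\[\cPic\,\cC(K;R)\to\Map(BK,\cPic\,\cD(R))\times\CF(K;R)\]
is the inclusion of those components on which the degree is $h(1,-)$ and \eqref{eq:compatible} holds. It is natural in $\Gamma/K$. The first factor of the target is right Kan extended from the free orbit, so its limit is $\Map(B\Gamma,\cPic\,\cD(R))$. The limit of the second factor is $\CF(\Gamma;R)$. Finally, the limit of these inclusions is the inclusion of the components that satisfy the two conditions for every $K$.
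\end{proof}

\section{Connected Groups and Representation Spheres}\label{sec:connected}

In this section $G$ is connected, with maximal torus $T$, character lattice $\Lambda$ and Weyl group $W$. The ring $R$ satisfies condition $(\ast)$ of Remark \ref{re:star}. We write $\Pi$ for the set of primes that are not invertible in $R$, and put
\[N_R=\{1\}\cup\{p^j\mid p\in\Pi,\ j\geq1\}.\]

\begin{rec}\label{rec:ro}
Complexification embeds $RO(G)$ in $\Z[\Lambda]^W$, and the Adams operations act by $\psi^me^\lambda=e^{m\lambda}$. There is a central element $z\in G$ with $z^2=1$ such that a self-dual irreducible representation is real or quaternionic according as $z$ acts by $1$ or $-1$ \cite[Chapter IX, \S7.2]{Bou82}. Hence $RO(G)$ is the direct sum of two groups: the self-conjugate virtual characters on which $z$ acts by $1$, and the elements $x+\bar x$ for virtual characters $x$ on which $z$ acts by $-1$.

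Call $\lambda\in\Lambda$ \emph{quaternionic} if $-\lambda\in W\lambda$ and $\lambda(z)=-1$. For $\lambda\neq0$ put $s_\lambda=\sum_{\mu\in\pm W\lambda}e^\mu$. It follows that $RO(G)$ has a basis consisting of $1$, the $2s_\lambda$ for quaternionic $\lambda$, and the $s_\lambda$ for the remaining $\lambda\neq0$, where $\lambda$ is taken modulo $\pm W$. A multiple $n\lambda$ is quaternionic exactly when $\lambda$ is quaternionic and $n$ is odd.
\end{rec}

For $h\in\CF(G;R)$, a primitive $\lambda\in\Lambda$ and $n\in N_R$, we set
\[a_h(n\lambda)=\tfrac12\big(h(\ker n\lambda)-h(T)\big).\]
This function is invariant under $\pm W$.

\begin{lem}\label{lem:a}
\begin{enumerate}
\item The function $a_h$ is integer valued and has finite support.
\item The function $h$ is determined by $h(T)$ and $a_h$.
\item If $2\in\Pi$ and $\lambda$ is primitive and quaternionic, then $a_h(\lambda)\equiv a_h(2\lambda)\pmod2$.
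\end{enumerate}
\end{lem}
\begin{proof}
Let $p$ be a residue characteristic of $R$. By Theorem \ref{thm:linear}, $h=\dim V$ on the $p$-toral subgroups of $T$ for some $V\in RO(T)$.

(1) If $\ker n\lambda$ is $p$-toral, then $a_h(n\lambda)$ is the total multiplicity in $V$ of the representations $\mathbb{C}_{mn\lambda}$ with $m\geq1$. So it is an integer. Any infinite sequence of distinct subgroups $\ker n\lambda$ converges to $T$ by Lemma \ref{lem:sub}(2). This gives finite support.

(2) Suppose that $h(T)$ and $a_h$ vanish. On the $p$-toral subgroups of $T$, the dimension function of $\mathbb{C}_{m\lambda}$ depends only on $\pm\lambda$ and the valuation $v_p(m)$, and only on $\pm\lambda$ if $p=0$. The description of $a_h$ in (1) therefore shows that $h$ vanishes on these subgroups.

Every torus and every finite cyclic subgroup of $G$ is conjugate into $T$. This settles the case $p=0$. For $p>0$, the restriction of $h$ to a finite $p$-subgroup is a dimension function that vanishes on cyclic subgroups. By Artin induction it vanishes altogether. By continuity, $h$ vanishes on all $p$-toral subgroups.

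(3) We may assume that $\lambda$ is dominant. Let $y\in N_G(T)$ represent the longest element of $W$, so that $y\lambda=-\lambda$ and $y^2\in T$. The irreducible representation with highest weight $\lambda$ has a nondegenerate invariant alternating form $\beta$. For a highest weight vector $v$ we have
\[0\neq\beta(v,yv)=\beta(yv,y^2v)=-\lambda(y^2)\,\beta(v,yv),\]
so $\lambda(y^2)=-1$.

The group $P=\langle T,y\rangle$ is $2$-toral, and $P/\ker\lambda$ is isomorphic to the normaliser of a maximal torus of $SU(2)$. This quotient contains a copy of $Q_8$ with centre $\ker2\lambda/\ker\lambda$. By Theorem \ref{thm:linear}, $h$ is a dimension function on the $2$-toral subgroups of $P$. Applying Definition \ref{def:bs}(3) to the $\ker\lambda$-fixed part of a realising virtual representation gives $h(\ker\lambda)\equiv h(\ker2\lambda)\pmod4$.
\end{proof}

\begin{thm}\label{thm:connected}
Let $G$ be connected and let $R$ satisfy $(\ast)$. Let $J_R\subseteq RO(G)$ be the subgroup generated by the elements
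\[(\psi^m-1)x\quad(m\in R^\times),\qquad(\psi^m-1)(\psi^n-1)x\quad(\gcd(m,n)=1),\]
where $m,n\geq1$ and $x\in RO(G)$. Then $(L,V)\mapsto L\otimes_R\HR\otimes S^V$ induces an isomorphism
\[\Pic(R)\times RO(G)/J_R\cong\Pic\cC(G;R).\]
The group $RO(G)/J_R$ is free. A basis consists of $1$ and, for each primitive $\lambda$ modulo $\pm W$, the following elements:
\begin{enumerate}
\item $s_{n\lambda}$ for $n\in N_R$, if $\lambda$ is not quaternionic;
\item $s_{2n\lambda}$ for $n\in N_R$, if $\lambda$ is quaternionic and $2\notin\Pi$;
\item $2s_\lambda$ and $s_{2n\lambda}$ for $n\in N_R$, if $\lambda$ is quaternionic and $2\in\Pi$.
\end{enumerate}
\end{thm}
\begin{proof}
Every $p$-element of $G$ lies in a torus. So by Theorem \ref{thm:linear} and \eqref{eq:det}, each $h\in\CF(G;R)$ is compatible with the trivial character. Theorem \ref{thm:main} then gives $\Pic\cC(G;R)\cong\Pic(R)\times\CF(G;R)$. We must show that $\dim$ induces an isomorphism $RO(G)/J_R\cong\CF(G;R)$.

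Let $\lambda$ run through the primitive characters modulo $\pm W$. Let $M_\lambda$ be the group of finitely supported functions $a\colon N_R\to\Z$, where in case (3) we also require $a(1)\equiv a(2)\pmod 2$. By Lemma \ref{lem:a}, the map $h\mapsto(h(T),a_h)$ embeds $\CF(G;R)$ in $\Z\oplus\bigoplus_\lambda M_\lambda$.

By Recollection \ref{rec:ro} we have $RO(G)=\Z\oplus\bigoplus_\lambda F_\lambda$, where $F_\lambda$ consists of the real elements in the span of the $[n]:=s_{n\lambda}$ for $n\geq1$. Since $\psi^m[n]=[mn]$, there is a corresponding decomposition $J_R=\bigoplus_\lambda J_\lambda$. The dimension homomorphism maps $F_\lambda$ to $M_\lambda$. It suffices to prove that it induces an isomorphism $F_\lambda/J_\lambda\cong M_\lambda$ for each $\lambda$.

The map $F_\lambda\to M_\lambda$ is the restriction of $[n]\mapsto\delta_n$, where $\delta_n(r)=1$ if $r\mid n$ and $\delta_n(r)=0$ otherwise. The $\delta_n$ with $n\in N_R$ form a basis of the finitely supported functions on $N_R$. Each $r\in N_R$ is prime to every integer that is invertible in $R$, and to at least one of any two coprime integers. Hence $J_\lambda$ maps to zero. It remains to show that the listed elements generate $F_\lambda/J_\lambda$ and map to a basis of $M_\lambda$.

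For $x\in F_\lambda$, the defining relations give, by induction on the number of prime factors of $n$,
\begin{equation}\label{eq:relation}
\psi^nx\equiv x+\sum_{p\in\Pi}\big(\psi^{p^{v_p(n)}}x-x\big)\pmod{J_\lambda}.
\end{equation}
In case (1), take $x=[1]$. The $[n]$ with $n\in N_R$ then generate, and they map to the basis $\delta_n$.

If $\lambda$ is quaternionic, $F_\lambda$ has basis $[n]$ for even $n$ and $2[n]$ for odd $n$. Taking $x=[2]$ in \eqref{eq:relation} expresses the first kind through the $[2n]$ with $n\in N_R$. For odd $n$, applying $(\psi^n-1)(\psi^2-1)$ to $2[1]$ gives
\[2[n]\equiv2[1]+2[2n]-2[2]\pmod{J_\lambda}.\]
So $2[1]$ and the $[2n]$ with $n\in N_R$ generate.

In case (2) we also have $2[1]\equiv2[2]$, and $\delta_{2n}=\delta_n$. So the $[2n]$ alone generate, and they map to a basis. In case (3) the generators map to
\[2\delta_1,\qquad\delta_{2^j}\quad(j\geq1),\qquad\delta_{p^j}+\delta_2-\delta_1\quad(p\in\Pi\text{ odd},\ j\geq1).\]
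The functional $a\mapsto a(1)-a(2)$ equals $1$ on $\delta_1$ and on $\delta_{p^j}$ for odd $p$, and it vanishes on $\delta_{2^j}$. So these elements form a basis of the subgroup $M_\lambda$ on which it is even.
\end{proof}

Over $\Z$, the relations of the first kind are trivial. Over a field they imply those of the second kind, since one of two coprime integers is invertible. This gives the two formulae stated in the introduction.

\begin{ex}
For the circle group, $\Pic\cC(S^1;\Z)$ is free on the suspension and the spheres of the rotation representations $\mathbb{C}_n$, where $n$ is $1$ or a prime power. For coprime $m$ and $n$ we have
\[\nH\underline{\Z}\otimes S^{\mathbb{C}_m\oplus\mathbb{C}_n}\simeq\nH\underline{\Z}\otimes S^{\mathbb{C}_1\oplus\mathbb{C}_{mn}}.\]
For $SU(2)$, write $V_d$ for the irreducible real representation of odd dimension $d$. Then $\Pic\cC(SU(2);\Z)$ is free on the suspension, the sphere of the standard representation $\mathbb{H}$, and the spheres of $V_{2n+1}-V_{2n-1}$, where $n$ is $1$ or a prime power.
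\end{ex}

\begin{thebibliography}{MNN17}
\footnotesize

\bibitem[Ang21]{Ang21} V. Angeltveit, \emph{The Picard group of the category of $C_n$-equivariant stable homotopy theory}, arXiv:2109.04625.

\bibitem[BG25]{BG25} P. Balmer and M. Gallauer, \emph{The geometry of permutation modules}, Invent. Math. (2025).

\bibitem[BD24]{BD24} S. Basu and P. Dey, \emph{Equivariant cohomology for cyclic groups}, arXiv:2403.00362.

\bibitem[Bau88]{Bau88} S. Bauer, \emph{Dimension functions of homotopy representations for compact Lie groups}, Math. Ann. 280 (1988).

\bibitem[Bau89]{Bau89} S. Bauer, \emph{A linearity theorem for group actions on spheres with applications to homotopy representations}, Comment. Math. Helv. 64 (1989).

\bibitem[Bou82]{Bou82} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitre 9}, Masson, 1982.

\bibitem[Bre72]{Bre72} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

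\bibitem[tD87]{tD87} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem[DH81]{DH81} R. M. Dotzel and G. C. Hamrick, \emph{$p$-group actions on homology spheres}, Invent. Math. 62 (1981).

\bibitem[Fau03]{Fau03} H. Fausk, \emph{Picard groups of derived categories}, J. Pure Appl. Algebra 180 (2003).

\bibitem[FLM01]{FLM01} H. Fausk, L. G. Lewis and J. P. May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. 163 (2001).

\bibitem[Fuh25]{Fuh25} Y. Fuhrmann, \emph{Modular fixed points in equivariant homotopy theory}, arXiv:2506.21413.

\bibitem[GM26]{GM26} J. O. G\'omez and S. K. Miller, \emph{Integral permutation twisted cohomology: one auspicious twist is all you need}, arXiv:2610.40602.

\bibitem[GP26]{GP26} J. O. G\'omez and L. Pol, \emph{Descent and finite permutation resolutions for discrete groups}, arXiv:2605.31384.

\bibitem[HY18]{HY18} M. A. Hill and C. Yarnall, \emph{A new formulation of the equivariant slice filtration with applications to $C_p$-slices}, Proc. Amer. Math. Soc. 146 (2018).

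\bibitem[LMS86]{LMS86} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[LNP22]{LNP} S. Linskens, D. Nardin and L. Pol, \emph{Global homotopy theory via partially lax limits}, arXiv:2206.01556.

\bibitem[Lur09]{Lur09} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Mat16]{Mat16} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[MNN17]{MNN17} A. Mathew, N. Naumann and J. Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Mil25]{Mil25} S. K. Miller, \emph{The classification of endotrivial complexes}, Adv. Math. (2025), arXiv:2403.04088.

\bibitem[Sch18]{Sch18} S. Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018.

\bibitem[Wil17]{Wil17} D. Wilson, \emph{On categories of slices}, arXiv:1711.03472.

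\end{thebibliography}

\end{document}
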